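\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\begin{document}

\title[Isoperimetric constants of periodic planar graphs]{The isoperimetric constant of a periodic planar graph is at most quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoperimetric constant of an infinite graph is the infimum of $|\partial K|/|K|$ over finite nonempty vertex sets $K$, where $\partial K$ is the set of edges leaving $K$. For the regular tessellations of the hyperbolic plane it is known to be the square root of a rational number. We determine its arithmetic nature without any regularity assumption.

Our first result is that the isoperimetric constant of every periodic tiling of the hyperbolic plane, with rational lengths and areas, is rational or a quadratic irrational. Our second result is the same statement for every one-ended vertex-transitive planar graph. Every real quadratic field occurs. Our third result describes the extremal curves when the constant is irrational: they are discrete horocycles, coded by an exchange of finitely many intervals.
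\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with notation. The hyperbolic plane is $\HH$, its distance is $d$, and its circle at infinity is $S^1$. For an infinite, connected, locally finite graph $G$ put
\[
\imath(G)=\inf_K\frac{|\partial K|}{|K|},\qquad
\imath_\sigma(G)=\inf_K\frac{|\partial K|}{\sum_{v\in K}\deg v},
\]
where $K$ runs over the finite nonempty sets of vertices and $\partial K$ is the set of edges with exactly one endpoint in $K$. For plane graphs it is convenient to work with the dual.

\begin{definition}
A \emph{periodic tiling} $\mathcal T$ is the lift to $\HH$ of a finite cell decomposition, with piecewise geodesic edges, of a closed orientable surface $\HH/\Gamma$. Its open $2$-cells are the \emph{tiles}. Each edge $e$ has a length $\ell(e)$ and each tile $f$ has an area $a(f)$. These are arbitrary $\Gamma$-invariant positive rational numbers. For a finite nonempty set $K$ of tiles, $A(K)$ is its total area, and $L(\partial K)$ is the total length of the edges having a tile of $K$ on exactly one side. The \emph{isoperimetric constant} of $\mathcal T$ is
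\[
h=h(\mathcal T)=\inf_K\frac{L(\partial K)}{A(K)}.
\]
\end{definition}

These constants are hard to find, because nearly optimal sets can be arbitrarily large and their boundaries carry a fixed proportion of their volume. The first nontrivial exact values are the following.

\medskip\noindent\textbf{Theorem A} (H\"aggstr\"om, Jonasson and Lyons \cite{HJL}; Higuchi and Shirai \cite{HS}). \emph{If $G$ is the tessellation with vertex degree $p$ and face degree $q$, where $1/p+1/q\le1/2$, then}
\[
\imath(G)=\Phi(p,q):=(p-2)\sqrt{1-\frac4{(p-2)(q-2)}}.
\]

For these graphs the optimal finite shapes \cite{DJR} and vertex versions of the constant \cite{HP} have also been studied. For other tessellations there are estimates \cite{Mo,KP}, and the following sharp comparison answers a question of Lyons and Peres \cite[Question 6.21]{LP}.

\medskip\noindent\textbf{Theorem B} (Oh \cite{Oh}). \emph{If the vertex degrees of an infinite tessellation $G$ lie in $[p_1,p_2]$ and its face degrees lie in $[q_1,q_2]$, where $1/p_i+1/q_i\le 1/2$, then $\Phi(p_1,q_1)\le\imath(G)\le\Phi(p_2,q_2)$.}
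\medskip

This leaves open what kind of number $\imath(G)$ is for a general transitive planar graph, for instance a semi-regular tiling. As far as we know, even its algebraicity was not known. We have not seen the question in print in exactly this form, but its analogues for other parameters are well known. Kassabov and Pak \cite{KaP} showed that spectral radii and percolation thresholds of Cayley graphs can be transcendental, and they record Sarnak's question about the spectral radius of a surface group. Our first two theorems answer the question for isoperimetric constants.

\begin{theorem}\label{main1}
For every periodic tiling $\mathcal T$, the number $h(\mathcal T)$ is rational or a quadratic irrational.
\end{theorem}

\begin{theorem}\label{main2}
Let $G$ be a connected, locally finite, one-ended planar graph which is vertex-transitive or, more generally, $3$-connected and quasi-transitive. Then each of $\imath(G)$ and $\imath_\sigma(G)$ is rational or a quadratic irrational.
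\end{theorem}

The conclusion is sharp. We have $\Phi(p,3)=\sqrt{(p-4)^2-4}$, so by Pell's equation every real quadratic field is generated by one of these constants.

Our problem is motivated by Zhang's work on the best constant in Ahlfors' second fundamental theorem \cite{Zh}. There a supremum of an area--length ratio over arbitrarily large covering surfaces is reduced to a finite problem. One passes to extremal objects of least perimeter, and then cuts and sews along boundary arcs until the possible boundaries are rigid. We study a similar ratio on a closed surface with a cell decomposition. Indeed, $1/h$ is the best constant in the Ahlfors-type inequality $A\le CL$ for discs covering $\HH/\Gamma$ with boundary on the edges. In \cite{Zh} the finite object is one extremal surface. Here it is an interval exchange, which arises from our third theorem. The term \emph{line} denotes a bi-infinite edge path along which length minus $h$ times enclosed area is minimal; see Definition \ref{ext}.

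\begin{theorem}\label{main3}
Assume that $h$ is irrational. Then lines exist, and each line accumulates at exactly one point of $S^1$, called its center. The centers of the lines through a given edge form a finite union of closed arcs and points.
\end{theorem}

Several ideas are borrowed. Length minus $h$ times area is a discrete magnetic action at Ma\~n\'e's critical value, whose relation to Cheeger's constant appears in Burns and Paternain \cite{BP}. Our quadratic equation is analogous to the vanishing of the helicity of the horocycle flow \cite{Pa}. Non-crossing arguments for minimizers go back to Morse \cite{Mor}; see also \cite{Ba}. The crossing inequality of Section \ref{pot} is familiar from shortest paths in planar graphs \cite{Kl}. Comparison of successive layers is used in \cite{HJL}. The alternating form in Section \ref{last} is the intersection form of Katok \cite{Ka} and Veech \cite{Ve}. All that we need of these ideas is proved below.

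\begin{remark}
The proof gives no bound for the coefficients of the quadratic equation, and hence no algorithm for the exact value of $h$. It does not cover vertex isoperimetric constants, graphs with infinitely many ends, or non-planar Cayley graphs of surface groups.
\end{remark}

\section{Elementary properties of extremal paths}

Until the proof of Theorem \ref{main2} we assume that \emph{$h$ is irrational}; in particular $h>0$. After multiplying by a common denominator, we assume that $\ell$ and $a$ take integer values.

A \emph{path} is an oriented edge path of $\mathcal T$, not necessarily simple. We write $P+Q$ for concatenation, $-P$ for the reversed path, and $L(P)$ for the length. Since $\HH$ is contractible, there is an integer-valued function $\alpha$ on oriented edges, with $\alpha(-e)=-\alpha(e)$, whose sum anticlockwise around each tile $f$ is $a(f)$. The \emph{cost} of a finite path is
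\[
c(P)=L(P)-h\,\alpha(P).
\]
For a closed path, $\alpha(P)$ is the enclosed area counted with winding numbers. Hence, if $P$ and $Q$ have the same endpoints,
\begin{equation}\label{inv}
c(gP)-c(gQ)=c(P)-c(Q)\qquad(g\in\Gamma).
\end{equation}
Since $h$ is irrational,
\begin{equation}\label{irr}
c(P)=c(Q)\quad\Longrightarrow\quad L(P)=L(Q)\ \text{ and }\ \alpha(P)=\alpha(Q).
\end{equation}

\begin{lemma}\label{pos}
A closed path with at least one edge has positive cost.
\end{lemma}

\begin{proof}
It splits into simple cycles and paths of the form $e-e$. Each piece has $c\ge0$ by the definition of $h$, and $c\neq0$ by (\ref{irr}).
\end{proof}

\begin{definition}\label{ext}
A finite path $P$ is \emph{extremal} if no path with the same endpoints has smaller cost. It is \emph{taut} if every strictly shorter path with the same endpoints has strictly larger cost. An infinite path is extremal, or taut, if all its finite subpaths are. A \emph{line} is a bi-infinite extremal path.
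\end{definition}

Both properties are $\Gamma$-invariant and pass to subpaths. Extremal paths are taut by (\ref{irr}), and taut paths are simple by Lemma \ref{pos}. A bi-infinite simple path $\gamma$ divides $\HH$ into two domains. We denote the one on its left by $H(\gamma)$, and the closure of this domain in $\HH$ by $\overline H(\gamma)$.

\begin{lemma}\label{uniq}
Two extremal paths with the same endpoints coincide. Hence, for each $r$, the extremal paths whose endpoints are at distance at most $r$ have a bounded number of edges.
\end{lemma}

\begin{proof}
Suppose that $P\ne Q$. Let $x$ be the vertex at which they first separate, and let $y$ be the next vertex of $P$ lying on $Q$. The two subpaths from $x$ to $y$ are extremal, so they have the same cost. They form a simple cycle, which encloses a positive area. This contradicts (\ref{irr}). The second statement follows because, modulo $\Gamma$, there are finitely many pairs of vertices at distance at most $r$.
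\end{proof}

For vertices $x,y$ of a line $\omega$, let $\omega[x,y]$ be the path from $x$ to $y$ along $\omega$, running backwards if necessary. Let $L_\omega(x,y)$ be its length, with a minus sign if it runs backwards, and put
\[
c_\omega(x,y)=L_\omega(x,y)-h\,\alpha(\omega[x,y]).
\]
Then $c_\omega(x,y)+c_\omega(y,z)=c_\omega(x,z)$, and
\begin{equation}\label{cal}
c(P)\ge c_\omega(x,y)\quad\text{for every path $P$ from $x$ to $y$.}
\end{equation}
This is extremality if $x$ precedes $y$, and it follows from Lemma \ref{pos} otherwise.

In the next lemma we cut a region from the left side of one path and sew it to the left side of another.

\begin{lemma}\label{sew}
Let $\gamma$ be a bi-infinite taut path and let $\omega$ be a line. Then $H(\gamma)\setminus\overline H(\omega)$ has no bounded component.
\end{lemma}

\begin{proof}
Let $W$ be a bounded component, regarded as a set of tiles, and orient $\partial W$ so that $W$ is on its left. Each edge of $\partial W$ is an edge of $\gamma$ or of $-\omega$. Let $s$, $s'$ and $s''$ be the total lengths of those belonging to $\gamma$ only, to $-\omega$ only, and to both.

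Take long finite pieces $\gamma_0$ of $\gamma$ and $\omega_0$ of $\omega$ containing these edges. After cancelling opposite edges, each of the chains $\omega_0+\partial W$ and $\gamma_0-\partial W$ splits into a path with the original endpoints and some closed paths. Discarding the closed paths increases neither length nor cost. Extremality of $\omega_0$ therefore gives
\[
s-s'-s''-hA(W)\ge0 .
\]
In passing from $\gamma_0$ to $\gamma_0-\partial W$, the cost changes by $s'-s-s''+hA(W)\le0$, and the length changes by $s'-s-s''<0$. This contradicts tautness.
\end{proof}

\section{Existence of lines and of a barrier}

Fix numbers $h_n\downarrow h$ and put $c_n=L-h_n\alpha$. Some set of tiles has $L(\partial K)<h_nA(K)$, and so one of its boundary cycles has $c_n<0$. Let $\gamma_n$ be a closed path of \emph{least length} with $c_n<0$. It cannot split into two shorter closed paths, so it is a simple cycle. It is anticlockwise because $\alpha(\gamma_n)>0$. Modulo $\Gamma$ there are finitely many cycles of bounded length, so Lemma \ref{pos} gives $L(\gamma_n)\to\infty$. Moreover
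\begin{equation}\label{small}
c(\gamma_n)<(1-h/h_n)L(\gamma_n)=o(L(\gamma_n)).
\end{equation}

\begin{lemma}\label{exist}
There exists a line.
\end{lemma}

\begin{proof}
Fix $k$. There is $\varepsilon>0$ such that every non-extremal path with $k$ edges can be replaced by a path whose cost is smaller by at least $\varepsilon$. Suppose that no path with $k$ edges is extremal. Cut $\gamma_n$ into pieces with $k$ edges and one shorter remainder, and replace all the full pieces. By (\ref{small}), for large $n$ we obtain a closed path of negative cost, which is impossible. Thus there are arbitrarily long extremal paths. Move their middle vertices into a compact set and take a diagonal limit.
\end{proof}

\begin{lemma}\label{barrier}
There is a bi-infinite taut path $\gamma$ such that $\overline H(\gamma)$ accumulates at exactly one point of $S^1$, and $H(\gamma)$ contains discs of arbitrarily large radius.
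\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} Let $B_n$ be the smallest closed disc with a fixed center containing $\gamma_n$, and let $x_n\in\gamma_n\cap\partial B_n$. Translate $\gamma_n$, $B_n$ and $x_n$ by an element of $\Gamma$ so that $x_n$ lies in a fixed compact set. Along a subsequence, $B_n$ converges to a closed horodisc $B$, and $\gamma_n$, read from $x_n$, converges edge by edge to a bi-infinite simple path $\gamma\subset B$.

If $B$ touches $S^1$ at $\xi$, then $\gamma\cup\{\xi\}$ is a Jordan curve bounding a domain inside $B$. The unit outer normal segment to $B_n$ at $x_n$ lies on the right of $\gamma_n$. For large $n$ it therefore lies on the right of $\gamma$, and it ends outside $B$. Hence the domain inside $B$ is $H(\gamma)$.

\emph{Step 2. Tautness.} Suppose that a subpath $P$ of $\gamma$ and a shorter path $Q$ with the same endpoints satisfy $c(Q)\le c(P)$. The inequality is strict by (\ref{irr}), so $c_n(Q)<c_n(P)$ for large $n$. Replacing $P$ by $Q$ in $\gamma_n$ contradicts the choice of $\gamma_n$.

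\emph{Step 3. Large discs.} Suppose that every point of $H(\gamma)$ is within distance $r$ of $\gamma$. Arbitrarily near $\xi$, the Jordan domain $H(\gamma)$ has crosscuts joining the negative half of $\gamma$ to the positive half. By connectedness, each contains a point within distance $r$ of both halves. We obtain an increasing sequence of subpaths of $\gamma$ whose two endpoints are at bounded distance.

Two of them, $P$ and $U+P+V$ with $U,V$ nontrivial, have endpoints related by some $g\in\Gamma$. Thus $gP$ has the same endpoints as $U+P+V$ and is shorter. By tautness,
\[
\varepsilon:=c(gP)-c(U+P+V)>0.
\]
Put $P_0=P$ and $P_{k+1}=g^{-1}(U+P_k+V)$. All these paths have the same endpoints, and (\ref{inv}) gives $c(P_{k+1})-c(P_k)=-\varepsilon$ by induction. For large $k$ the closed path $P_k-P$ has negative cost, a contradiction.
\end{proof}

\section{The shape of lines}

The barrier of Lemma \ref{barrier} controls all lines at once. We use the standard fact that every $\Gamma$-orbit in $S^1$ is dense. Consequently, finitely many translates of any open arc cover $S^1$.

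\begin{lemma}\label{onepoint}
Let $\omega_n$ be lines through a fixed vertex. If $y_n,z_n\in\overline H(\omega_n)$ converge to $\zeta,\zeta'\in S^1$ respectively, then $\zeta=\zeta'$.
\end{lemma}

\begin{proof}
We may assume that the $\omega_n$ share an edge. Let $f$ be the tile on its right.

We first show that, for every open arc $J$, some translate of $H(\gamma)$ contains $f$ and accumulates at a point of $J$. Choose $g_1,\dots,g_k$ such that the arcs $g_jJ$ cover $S^1$. Since $H(\gamma)$ contains large discs, some translate $H$ of it contains all the tiles $g_jf$. The accumulation point of $H$ lies in some $g_jJ$, and $g_j^{-1}H$ is as required.

Now suppose that $\zeta\ne\zeta'$. Take two such translates $H_1,H_2$, whose accumulation points $\xi_1,\xi_2$ lie in different components of $S^1\setminus\{\zeta,\zeta'\}$. By Lemma \ref{sew}, the component $W_j$ of $H_j\setminus\overline H(\omega_n)$ containing $f$ is unbounded. So $W_1\cup W_2\cup\{\xi_1,\xi_2\}$ is connected.

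For large $n$, in the disc model, we can join $\zeta$ to $y_n$ and $z_n$ to $\zeta'$ by short segments missing $H_1\cup H_2$. We can also join $y_n$ to $z_n$ in $\overline H(\omega_n)$. This gives a curve from $\zeta$ to $\zeta'$ which misses a connected set containing $\xi_1$ and $\xi_2$. That is impossible.
\end{proof}

In particular, for a line $\omega$ the set $\overline H(\omega)$ has exactly one accumulation point on $S^1$. This is the \emph{center} $\xi(\omega)$. The lines through a given vertex form a compact space under edge-by-edge convergence.

\begin{corollary}\label{center}
(i) If the lines $\omega_n$ pass through a fixed vertex and $y_n\in\overline H(\omega_n)$ tends to $\zeta\in S^1$, then $\xi(\omega_n)\to\zeta$.

(ii) The center is continuous on the space of lines through a vertex.

(iii) For each $\varepsilon>0$ there is $R$ with the following property. If $x$ and $y$ lie on a line $\omega$ and $d(x,y)\ge R$, then the angle at $x$ between $y$ and $\xi(\omega)$ is less than $\varepsilon$.
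\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{onepoint} with $z_n\in\omega_n$ close to $\xi(\omega_n)$. If $\omega_n\to\omega$, there are points $y_n\in\omega_n\cap\omega$ tending to $\xi(\omega)$, and this gives (ii). If (iii) failed, we could move the points $x$ into a compact set and contradict (i).
\end{proof}

\begin{lemma}\label{graph}
Use the upper half-plane model, and let $\xi(\omega)=\infty$. Then the real part runs from $-\infty$ to $+\infty$ along $\omega$, and $H(\omega)$ is the region above $\omega$. For each $D$ there is $D'$, independent of $\omega$, such that for every $x\in\omega$ the closed disc of radius $D$ about the point $x'$ at distance $D'$ vertically above $x$ lies in $H(\omega)$.
\end{lemma}

\begin{proof}
By Corollary \ref{center}(iii), applied at the upper point, two points of $\omega$ on a vertical geodesic are at bounded distance. By Lemma \ref{uniq} they are separated by a bounded number of edges. Hence the real part has a limit at each end of $\omega$, and the two limits cannot be the same infinity. If a limit were finite, then points far along that end would see a fixed point of $\omega$ almost vertically below them, contradicting Corollary \ref{center}(iii). So the limits are $-\infty$ and $+\infty$.

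The region below $\omega$ accumulates on the real axis, so $H(\omega)$ is the region above. As it lies on the left, $\omega$ runs from left to right.

Finally, a point within distance $D$ of the vertical ray above $x'$ is far from $x$ when $D'$ is large. It sees $x$ and $\infty$ under an angle bounded below in terms of $D$. For large $D'$, therefore, this neighborhood of the ray misses $\omega$. It lies above $\omega$, since $\omega$ meets every curve from the real axis to $\infty$ with bounded real part.
\end{proof}

\section{The set of centers}

For a finite path $P$, possibly a single vertex, let $S(P)$ be the set of centers of the lines containing $P$. It is compact by Corollary \ref{center}(ii).

\begin{lemma}\label{generic}
There is a countable $\Gamma$-invariant set $N\subset S^1$ such that distinct lines with the same center $\xi\notin N$ are disjoint.
\end{lemma}

\begin{proof}
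Let $P$ start at $v$. Let $N(P)$ consist of the points which are centers both of a line containing $P$ and of a line through $v$ not containing $P$. Suppose that it contains four points $\xi_1,\dots,\xi_4$ in cyclic order. Take lines of the first kind for $\xi_1,\xi_3$ and of the second kind for $\xi_2,\xi_4$.

The forward halves of the first two, taken from the end of $P$, join $\xi_1$ to $\xi_3$. The forward halves of the other two, taken from $v$, join $\xi_2$ to $\xi_4$. These two sets meet at a vertex. By Lemma \ref{uniq}, a line of the second kind then contains $P$, which is absurd.

So $N(P)$ is finite. The same holds for paths ending at $v$. Let $N$ be the union of all these sets.
\end{proof}

\begin{lemma}\label{window}
There is $m\ge1$ with the following property. Let $Z$ be a subpath of a line with $2m$ edges and middle vertex $v$. Then there is an arc $\sigma$ from $v$ to a point $\eta\in S^1\setminus S(Z)$, otherwise contained in $\HH$, whose interior lies on the right of every line containing $Z$.
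\end{lemma}

\begin{proof}
For a single line $\omega$ through $v$, choose such an arc with $\eta\ne\xi(\omega)$. We claim that it serves for all lines near $\omega$. Their centers differ from $\eta$ by continuity. Suppose that lines $\omega_n\to\omega$ meet $\sigma$ at points $y_n\ne v$. By Lemma \ref{uniq}, in each compact set $\omega_n$ coincides with $\omega$ for large $n$. So $y_n\to\eta$, and Corollary \ref{center} gives $\eta=\xi(\omega)$, a contradiction. The lemma follows by compactness.
\end{proof}

We call such a path $Z$ a \emph{window}, and choose the arcs $\sigma$ equivariantly. The set $S(Z)$ is ordered by the anticlockwise order of $S^1\setminus\{\eta\}$. A \emph{gap} of $S(Z)$ is a component of $S^1\setminus S(Z)$ not containing $\eta$.

\begin{lemma}\label{between}
Let the finite path $P$ and the line $\omega$ contain the window $Z$. If $\xi(\omega)$ lies strictly between two points of $S(P)$, then $\omega$ contains $P$.
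\end{lemma}

\begin{proof}
Let $\omega',\omega''$ be lines containing $P$ with these two centers. Suppose that $\omega$ leaves $P$ after $v$. Together with $\sigma$, the forward halves of $\omega'$ and $\omega''$ from $v$ form two crosscuts of $\HH$ starting at $\eta$. The line $\omega$ leaves both at the same vertex and to the same side. By Lemmas \ref{uniq} and \ref{window} it never meets them again. So $\xi(\omega)$ is not strictly between their endpoints. If $\omega$ leaves $P$ before $v$, use the backward halves.
\end{proof}

\begin{lemma}\label{arcs}
Every set $S(P)$ is a finite union of closed arcs and points.
\end{lemma}

\begin{proof}
The set $S(P)$ is a finite union of sets $S(P')$ in which $P'$ contains a window $Z$. By Lemma \ref{between}, each nonempty $S(P')$ is the intersection of $S(Z)$ with a closed interval. So it suffices to show that $S(Z)$ has finitely many gaps.

Suppose that $J_n=(\xi_n,\xi_n')$ are distinct gaps. Take lines $\omega_n,\omega_n'$ containing $Z$ with centers $\xi_n,\xi_n'$. Follow them forwards until they separate along edges $e_n\ne e_n'$. Let $Z_n$ be the last common window before this happens, with arc $\sigma_n$ and endpoint $\eta_n$.

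\emph{Claim 1. $J_n$ is a gap of $S(Z_n)$.} The arcs $\sigma,\sigma_n$ and the common path between the two middle vertices join $\eta$ to $\eta_n$. They miss the curve from $\xi_n$ to $\xi'_n$ formed by the two lines after they separate. Hence $\eta_n\notin J_n$. By Lemma \ref{between} applied to $Z_n$, a line containing $Z_n$ with center in $J_n$ would contain $Z$. There is no such line.

\emph{Claim 2. For a window $Z'$ and edges $e\ne e'$, at most two gaps of $S(Z')$ have their first endpoint in $S(Z'+e)$ and their second in $S(Z'+e')$.} If there were three, the second endpoint of the lowest would lie strictly between two points of $S(Z'+e)$. This contradicts Lemma \ref{between}.

By the claims, the pairs $(Z_n,J_n)$ lie in finitely many $\Gamma$-orbits. After passing to a subsequence, there are distinct $g_n\in\Gamma$ with $g_nZ_n=Z_1$ and $g_nJ_n=J_1$. If $v$ is the middle vertex of $Z$, we may assume that $g_nv\to\zeta\in S^1$. The lines $g_n\omega_n$ and $g_n\omega_n'$ contain $Z_1$ and $g_nv$, and their centers are $\xi_1$ and $\xi_1'$. Corollary \ref{center}(i) gives $\xi_1=\zeta=\xi_1'$, a contradiction.
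\end{proof}

\begin{lemma}\label{dense}
Some set $S(v)$ contains an open arc. There is $D$ such that, for all $x\in\HH$ and $\xi\in S^1$, some line with center $\xi$ passes within distance $D$ of $x$.
\end{lemma}

\begin{proof}
If no $S(v)$ contains an open arc, then all of them are finite by Lemma \ref{arcs}. The vertices of a line $\omega$ then lie in finitely many orbits of the stabilizer of $\xi(\omega)$ in $\Gamma$. This stabilizer is trivial or is generated by a hyperbolic translation. So $\omega$ stays at bounded distance from a geodesic ending at $\xi(\omega)$, contradicting Corollary \ref{center}(iii).

Finitely many translates of the arc cover $S^1$. This proves the second statement for $x$ in a compact set, and hence for all $x$.
\end{proof}

We add to $N$ the endpoints of the arcs and the isolated points of all the sets $S(P)$. Points of $S^1\setminus N$ will be called \emph{generic}.

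\begin{lemma}\label{next}
Let $\omega$ be a line with generic center $\xi$. There is a unique line $\omega^*\subset H(\omega)$ with center $\xi$ such that no line with center $\xi$ meets $H(\omega)\setminus\overline H(\omega^*)$. Every point of $\omega$ is within a distance of $\omega^*$ bounded in terms of $\mathcal T$ alone.
\end{lemma}

\begin{proof}
Put $\xi=\infty$. By Lemmas \ref{graph} and \ref{generic}, the lines with center $\xi$ are totally ordered by lying above one another. Given $x\in\omega$, Lemmas \ref{graph} and \ref{dense} provide such a line $\omega'$ above $\omega$, within distance $D+D'$ of $x$. Every line between $\omega$ and $\omega'$ meets the shortest geodesic segment from $x$ to $\omega'$. So there are finitely many lines above $\omega$ and not above $\omega'$, and $\omega^*$ is the lowest of them.
\end{proof}

\section{The potential of a strip}\label{pot}

Let $\omega$ have generic center. We call the region between $\omega$ and $\omega^*$ a \emph{strip}. A \emph{bridge} is a simple path from one of these lines to the other which meets them only at its endpoints. A bridge is a crosscut of the strip. Since both lines run from left to right, two disjoint bridges occur in the same order on both lines.

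For vertices $p\in\omega$ and $q\in\omega^*$ define
\[
t(p,q)=\inf\{c_\omega(p,x)+c(P)+c_{\omega^*}(x^*,q)\},
\]
where $P$ runs over all paths from a vertex $x\in\omega$ to a vertex $x^*\in\omega^*$. Clearly
\begin{equation}\label{shift}
t(p',q')=t(p,q)-c_\omega(p,p')+c_{\omega^*}(q,q').
\end{equation}

\begin{lemma}\label{lower}
For every path $Q$ from $z^*\in\omega^*$ to $z\in\omega$,
\[
t(p,q)\ge c_\omega(p,z)-c(Q)+c_{\omega^*}(z^*,q).
\]
\end{lemma}

\begin{proof}
With $P$ as above, we must prove
\begin{equation}\label{cross}
c(P)+c(Q)\ge c_\omega(x,z)+c_{\omega^*}(z^*,x^*).
\end{equation}
The path $P$ consists of a path with both ends on $\omega$, a middle part meeting the lines only at its ends, and a path with both ends on $\omega^*$. By (\ref{cal}) and Lemma \ref{pos}, we may discard the outer parts and any loops. The same applies to $Q$. So we may assume that $P$ and $Q$ are bridges.

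If they have a common vertex, we exchange their final parts there. This gives a path from $x$ to $z$ and a path from $z^*$ to $x^*$, and (\ref{cross}) follows from (\ref{cal}).

Otherwise, either $x^*$ precedes $z^*$ or $z$ precedes $x$. In the first case apply (\ref{cal}) to $P+\omega^*[x^*,z^*]+Q$. In the second apply it to $Q+\omega[z,x]+P$.
\end{proof}

Taking $P=\rho$ and $Q=-\rho$, we obtain for every path $\rho$ from $p$ to $q$
\begin{equation}\label{bound}
|t(p,q)+h\,\alpha(\rho)|\le L(\rho).
\end{equation}
The quantity $t(p,q)+h\alpha(\rho)$ involves $\alpha$ only through closed paths, so it is $\Gamma$-invariant.

\begin{lemma}\label{mono}
Let $\omega_1,\omega_2$ have generic centers $\xi_1,\xi_2$ and contain the same window $Z$ with middle vertex $p$. Let $q$ be a common vertex of $\omega_1^*$ and $\omega_2^*$, and let $t_1,t_2$ be the two values of $t(p,q)$. If $\xi_2<\xi_1$ in $S(Z)$, then $t_2\le t_1$.
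\end{lemma}

\begin{proof}
Consider the crosscut from $\eta$ to $\xi_1$ formed by $-\sigma$ and the forward half of $\omega_1$ from $p$. The point $q\in H(\omega_1)$ is on its left, and $\xi_2$ is on its right. The forward half of $\omega_2^*$ from $q$ lies in $H(\omega_2)$, so it misses $\sigma$. It therefore meets the forward half of $\omega_1$ at a vertex $z$. Put $P=\omega_1[p,z]$ and $Q=\omega_2^*[q,z]$. The definition of $t_2$ and Lemma \ref{lower} for $t_1$ give
\[
t_2\le c(P)-c(Q)\le t_1.\qedhere
\]
\end{proof}

\section{Reduction to an interval exchange}

Let $V_0$ be a set of representatives of the $\Gamma$-orbits of vertices, and let
\[
I=\bigsqcup_{v\in V_0}\{v\}\times\operatorname{int}S(v).
\]
If some $S(v)$ is the whole circle, we delete one of its points and add the orbit of that point to $N$. By Lemmas \ref{arcs} and \ref{dense}, $I$ is a nonempty finite union of open intervals, which we orient anticlockwise.

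A generic point $y=(v,\xi)$ of $I$ determines a unique line $\omega_0$ through $v$ with center $\xi$. Let $v^n$ be the $n$-th vertex after $v$ on $\omega_0$. Put $Ty=(gv^1,g\xi)$, where $gv^1\in V_0$. This defines a bijection $T$ of the generic points of $I$.

A \emph{step function} is a function of the generic point $y$ which is constant on each component of the complement of a finite subset of $I$. By Lemma \ref{arcs}, anything determined by which edges within a fixed distance of $v$ lie on lines with center $\xi$ is a step function. This applies to $v^1$ and $g$. Hence $T$ extends to an orientation-preserving homeomorphism between the complements of two finite subsets of $I$.

The extension has no periodic point. Indeed, generic points near a periodic point would follow its itinerary for arbitrarily long times. The itinerary would then be a line invariant under a nontrivial element of $\Gamma$, and such a line accumulates at two points of $S^1$.

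For generic $y$ put $\omega_{i+1}=\omega_i^*$ and $p_0=v$. Given $p_i\in\omega_i$, let $\rho_i$ be a path with the fewest edges which starts at $p_i$, stays in $\overline H(\omega_i)$, and ends on another line with center $\xi$. Ties are broken by a fixed $\Gamma$-invariant ordering of the paths from each vertex. The endpoint $p_{i+1}$ of $\rho_i$ lies on $\omega_{i+1}$.

By Lemmas \ref{uniq} and \ref{next}, $\rho_i$ has a bounded number of edges, and the edges of $\omega_i$ near $p_i$ can be recognized in a bounded neighborhood of $p_i$. By induction, $p_i$, $\rho_i$ and the window of $\omega_i$ with middle vertex $p_i$ are step functions.

Let $p_i^n,\rho_i^n$ be the objects obtained by starting from $v^n$ instead of $v$. Define
\begin{align*}
l_i(y)&=L_{\omega_i}(p_i,p_i^1),\\
A_i(y)&=\alpha\bigl(\omega_i[p_i,p_i^1]+\rho_i^1+\omega_{i+1}[p_{i+1}^1,p_{i+1}]-\rho_i\bigr),\\
u_i(y)&=t(p_i,p_{i+1})+h\,\alpha(\rho_i),
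\end{align*}
where $t$ refers to the strip between $\omega_i$ and $\omega_{i+1}$. The functions $l_i$ and $A_i$ are integer-valued step functions, and (\ref{shift}) gives the basic identity
\begin{equation}\label{cob}
u_i\circ T-u_i=l_{i+1}-l_i+hA_i .
\end{equation}

\begin{lemma}\label{sums}
For each $i$, the sums $\sum_{k<n}l_i(T^ky)$ and $\sum_{k<n}A_i(T^ky)$ tend to $+\infty$, uniformly in the generic point $y$.
\end{lemma}

\begin{proof}
The sums are given by the formulas for $l_i$ and $A_i$ with the superscript $1$ replaced by $n$. By Lemma \ref{uniq}, $d(v,v^n)\to\infty$ uniformly. The paths $\rho_i$ and $\rho_i^n$ stay at bounded distance from $v$ and $v^n$, and each ends with a bridge. For large $n$ these two bridges are far apart, so they occur in the same order on $\omega_i$ and $\omega_{i+1}$. By induction on $i$, the vertex $p_i$ precedes $p_i^n$ by a number of edges tending to infinity. This proves the first statement.

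The second sum differs by a bounded amount from the area of the part of the strip between the two bridges. This part is enclosed by a simple cycle whose length tends to infinity, so its area tends to infinity.
\end{proof}

\begin{lemma}\label{measure}
Each $u_i$ extends to a bounded function which is continuous and nondecreasing on each component of the complement of a finite subset of $I$. The Stieltjes measure $\mu=du_0$, taken on these components, is finite, nonzero and $T$-invariant. Moreover $\int l_i\,d\mu>0$ and $\int A_i\,d\mu>0$ for all $i$.
\end{lemma}

\begin{proof}
By (\ref{bound}) and Lemma \ref{mono}, $u_i$ is bounded and piecewise nondecreasing on the generic points. So it has one-sided limits everywhere. Choose a finite set $F$ outside which $T$ and $T^{-1}$ are defined, $u_i$ is locally monotone, and the right side of (\ref{cob}) is locally constant.

For $y\notin F$, the jumps of $u_i$ at $y$ and $Ty$ are equal. The jumps outside $F$ have a finite sum, and $T$ has no periodic point. Hence the orbit of a point with a nonzero jump meets $F$ in both time directions. Only finitely many points have this property. This proves the first statement, and the invariance of $\mu$ follows from (\ref{cob}).

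If $\mu=0$, then $u_0$ takes finitely many values on the generic points. So $u_0(T^ny)=u_0(y)$ for some generic $y$ and arbitrarily large $n$. Summing (\ref{cob}) and using the irrationality of $h$, we get $\sum_{k<n}A_0(T^ky)=0$. This contradicts Lemma \ref{sums}.

Finally, integrating the sums in Lemma \ref{sums} gives the last statement.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{last}

Theorem \ref{main3} is contained in Lemmas \ref{exist}, \ref{onepoint} and \ref{arcs}. The arithmetic step for Theorem \ref{main1} is the following.

\begin{lemma}\label{integer}
If $1,h,h^2$ are linearly independent over $\mathbb Q$, then $\int A_i\,d\mu$ is an integer for every $i$.
\end{lemma}

\begin{proof}
Fix $i$. Cut $I$ at the finitely many exceptional points of $u_0$ and $u_i$, and replace the resulting intervals by disjoint closed intervals. Both functions are continuous on their union $\overline I$.

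Divide $\overline I$ into finitely many intervals $[a_j,b_j]$ such that, on each of them, $l_0,l_1,l_i,l_{i+1},A_0,A_i$ are constant and $T$ extends to a homeomorphism onto an interval $[a_j',b_j']$ of $\overline I$. The image intervals also form a subdivision of $\overline I$.

Let $\mathcal W$ be the space of real functions $w$ on the set of all these endpoints such that
\[
w(a_j')-w(a_j)=w(b_j')-w(b_j)=:\delta_jw\quad\text{for all } j.
\]
Define a bilinear form on $\mathcal W$ by
\[
B(w,w')=\sum_j(\delta_jw)\,\bigl(w'(b_j)-w'(a_j)\bigr).
\]
Since both families subdivide $\overline I$, telescoping gives
\[
2B(w,w)=\sum_j\bigl(w(b_j')^2-w(a_j')^2\bigr)-\sum_j\bigl(w(b_j)^2-w(a_j)^2\bigr)=0 .
\]
So $B$ is alternating. Consequently $B(w,w')$ depends only on $\delta w$ and $\delta w'$. It is an integer when $w$ and $w'$ are integer-valued.

By (\ref{cob}), $u_k\in\mathcal W$ and $\delta u_k=(l_{k+1}-l_k)+hA_k$ for $k\in\{0,i\}$. A vector $(\psi_j)$ has the form $\delta w$ exactly when its signed sums vanish around the cycles of the finite graph whose edges are $a_ja_j'$ and $b_jb_j'$, both labelled $\psi_j$. If in addition $\psi$ is integral, then $w$ can be chosen integer-valued. Since $h$ is irrational, there are therefore integer-valued $X_k,Y_k\in\mathcal W$ with
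\[
\delta X_k=l_{k+1}-l_k,\qquad \delta Y_k=A_k .
\]

For $w\in\mathcal W$ we have $B(w,u_0)=\int\delta w\,d\mu$. By the invariance of $\mu$,
\[
0=\int(u_i\circ T-u_i)\,d\mu=B(u_i,u_0)=B(X_i+hY_i,\;X_0+hY_0).
\]
The right side is a polynomial in $h$ of degree at most two with integer coefficients. By the hypothesis, its coefficient $B(Y_i,Y_0)$ of $h^2$ vanishes. Hence
\[
\int A_i\,d\mu=B(Y_i,X_0+hY_0)=B(Y_i,X_0)\in\mathbb Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $h$ is neither rational nor quadratic. By Lemmas \ref{measure} and \ref{integer}, $\int A_i\,d\mu\ge1$ for every $i$. Integrating (\ref{cob}) gives
\[
\int l_i\,d\mu-\int l_{i+1}\,d\mu=h\int A_i\,d\mu\ge h .
\]
Thus $\int l_i\,d\mu\to-\infty$ as $i\to\infty$. This contradicts Lemma \ref{measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use two results of Babai \cite{Bab}. A one-ended vertex-transitive graph is $3$-connected. A locally finite, $3$-connected, one-ended, quasi-transitive planar graph is the graph of a tiling of the Euclidean or hyperbolic plane on which its automorphisms act by isometries. This action is discrete and cocompact.

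In the Euclidean case $G$ has polynomial growth, and both constants are $0$. In the hyperbolic case, Selberg's lemma gives a torsion-free, orientation-preserving subgroup $\Gamma$ of finite index. The dual of $G$ is then a periodic tiling, whose tiles correspond to the vertices of $G$. Give every edge length $1$. The number $h$ equals $\imath(G)$ if every tile has area $1$. It equals $\imath_\sigma(G)$ if the area of a tile is the degree of the corresponding vertex. Theorem \ref{main1} applies in both cases.
\end{proof}

\section{Notations and terminology}

\begin{itemize}
\item $\alpha$, cost $c$, extremal, taut, line, $H(\gamma)$, $L_\omega$, $c_\omega$: Section 2.
\item Center $\xi(\omega)$: Section 4.
\item $S(P)$, window, gap, generic point, $\omega^*$: Section 5.
\item Strip, bridge, $t(p,q)$: Section 6.
\item $I$, $T$, step function, $l_i$, $A_i$, $u_i$, $\mu$: Section 7.
\end{itemize}

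\end{document}
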